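# Optimal Queue Discipline with Strategic Arrivals

Claude

*Autonomous unpublished manuscript*

## Abstract

A finite, possibly random, number of customers choose when to arrive at a server with random service times. They dislike both waiting and finishing late. The designer cannot charge tolls and controls only the order of service. In the fluid approximation of this game, last-come-first-served (LCFS) is known to be the best work-conserving discipline. We solve the design problem in the stochastic game itself, with exponential service, and find that LCFS is never optimal. The optimal arrival pattern is the unique solution of a convex program. It consists of one batch at the opening, followed by an uninterrupted flow, and it is sustained by a work-conserving random priority rule. With a Poisson population, first-come-first-served is optimal in light traffic, while the loss from LCFS is bounded uniformly in the population size. With two customers, we obtain the optimal discipline in closed form.

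**JEL Classification Numbers:** C72, D47, D62, R41

## 1. Introduction

When a bank opens or a gate starts boarding, the people who need service have already decided when to show up. Each weighs the gain from finishing early against the cost of standing in line, and none accounts for the delay he causes others. A time-varying toll could correct this, but many facilities cannot charge one. What they can choose is whom to serve next.

This choice affects welfare through the timing of arrivals. First-come-first-served (FCFS) rewards getting ahead of the crowd, so it encourages a rush. LCFS rewards arriving behind the crowd, so it spreads arrivals out. Platz and Østerdal (2017) proved that, among work-conserving disciplines, LCFS is the best and FCFS the worst. Their theorem concerns a continuum of customers served at a deterministic rate.

The arrival game of Glazer and Hassin (1983), like much of the literature that followed it, has finitely many customers and random service times. For that game, equilibria have been computed under particular disciplines, but to our knowledge the optimal discipline has not been found. We ask: *which discipline is best in the stochastic game, and is it still LCFS?*

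We study the standard model with exponential service and linear costs of waiting and tardiness. The number of customers has an arbitrary distribution with finite third moment. The designer may use any history-dependent, randomized, preemptive discipline, and may even leave the server idle. Our answer has three parts.

(i) The least equilibrium cost is the value of a convex program, whose unique solution is the optimal arrival distribution. A work-conserving rule that assigns random priority labels attains this cost.

(ii) The optimal distribution has an atom at the opening, no other atom, and no gaps.

(iii) LCFS is strictly suboptimal, for every distribution of the population and all cost parameters.

The intuition for (i) is as follows. Take any subgroup of customers. No discipline can treat it better than by giving it the server to itself. In equilibrium all customers have the same expected cost, so this cost is at least the average stand-alone cost of every subgroup. We choose the arrival distribution that makes the largest of these averages as small as possible. We then show that a priority rule meets the resulting bound and deters every deviation.

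Parts (ii) and (iii) show what the fluid model misses. With random service, a server who starts with a short line may run out of work. A batch at the opening protects against this. Moving all arrivals slightly earlier, and letting the first few accumulate at the opening, saves tardiness of first order and adds congestion of only second order. LCFS cannot sustain a batch, because a customer who comes an instant later goes ahead of all its members.

The ranking of the two classical disciplines can even be reversed. With a Poisson population of small mean, FCFS is optimal and therefore strictly better than LCFS. The fluid conclusion does survive approximately: the loss from LCFS is at most a constant, whereas the optimal cost grows linearly with the population.

**Related Literature.** The choice of arrival time at a bottleneck goes back to Vickrey (1969); Haviv and Ravner (2021) survey the queueing side of the subject. Our model is that of Juneja and Shimkin (2013) and Haviv (2013), who analyze it under FCFS. Hassin and Kleiner (2011) study a planner who dictates the arrival distribution, and find that she places an atom at the opening. Our designer must induce her distribution as an equilibrium.

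The closest papers are Platz and Østerdal (2017), described above, and Breinbjerg, Platz and Østerdal (2024). The latter prove existence and uniqueness of the symmetric equilibrium under LCFS with finitely many users, allowing general service times and preferences, and compare it numerically with FCFS. Breinbjerg, Sebald and Østerdal (2016) compare three disciplines in a three-player game and in the laboratory. These last two papers do not optimize over all disciplines. Hassin (1985) and Scarsini and Shmaya (2024) study disciplines that induce efficient joining when arrival times are exogenous.

Our subgroup inequalities are a form of the conservation laws of Coffman and Mitrani (1980) and Shanthikumar and Yao (1992), which describe the delays achievable for given arrival streams. The separation argument that shows their sufficiency parallels Border (1991) on reduced-form auctions. Che and Tercieux (2023) design a queue with exogenous arrivals by first solving a relaxed problem over outcomes and then finding a discipline that implements its solution. We use the same two steps. Here the outcome being chosen is the arrival stream itself.

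## 2. Model and Preliminaries

**Customers.** There are $N$ customers, where $\Pr\{N\ge2\}>0$ and $\mathbb E N^3<\infty$. A customer believes that he has $K$ rivals, where
$$\Pr\{K=k\}=\frac{(k+1)\Pr\{N=k+1\}}{\mathbb EN}.$$
Let $\kappa=\mathbb EK>0$. If $N=n$ is fixed, then $K=n-1$. If $N$ is Poisson with mean $\Lambda$, so is $K$. Customers choose arrival times $t\ge0$ simultaneously and stay until served.

**Service and costs.** A single server opens at time $0$. Service requirements are independent and exponential with mean one. Equivalently, whoever is in service leaves at the next ring of a Poisson clock of rate one. A customer who arrives at $t$ and leaves at $d$ incurs the cost
$$\alpha(d-t)+\beta d=(d-t)+\beta t ,$$
where $\alpha,\beta>0$ are normalized so that $\alpha+\beta=1$.

**Disciplines.** A *discipline* specifies at each instant which of the customers present, if any, is in service. It may use the clock time, all past arrivals and departures, and randomization. It does not observe $N$, future events, or customers' identities. Preemption is allowed. A discipline is *work-conserving* if it never idles while someone is present. LCFS always serves the latest arrival, with any rule for ties.

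**Equilibrium.** Fix a discipline. Let $\psi(t)$ be the expected cost of arriving at $t$ when the rivals draw their arrival times independently from $F$. We call $F$ an *equilibrium with cost* $c$ if $\psi(t)\ge c$ for all $t\ge0$, with equality for $F$-almost every $t$.

**Problem statement.** The designer chooses a discipline and an equilibrium to minimize the cost:
$$c^*=\inf\{c:\ \text{some discipline has an equilibrium with cost } c\}.\tag{P}$$

**Stand-alone costs.** Suppose customers arrive at times $a=(a_1\le\dots\le a_k)$. Since service is exponential, their expected total cost is the same under all work-conserving disciplines. Computing it under FCFS, with service requirements $X_1,\dots,X_k$, gives
$$h(a)=\sum_{i=1}^k\mathbb E\max_{j\le i}\,(a_j+X_j+\dots+X_i)-\alpha\sum_{i=1}^k a_i .\tag{1}$$

Let $G$ be a measure on $[0,\infty)$ of mass $|G|\le1$. A *$G$-sample of size $k$* is the list of arrival times obtained when each of $k$ customers independently arrives according to $G$, or stays away with probability $1-|G|$. Define
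$$C(G)=\frac{\mathbb E\,h(a)}{\mathbb EN},\qquad m(t\mid G)=\mathbb E\big[h(a'\cup\{t\})-h(a')\big],$$
where $a$ is a $G$-sample of size $N$ and $a'$ is a $G$-sample of size $K$.

Thus $C(G)/|G|$ is the average cost of the subgroup $G$ when it has the server to itself. The quantity $m(t\mid G)$ is the cost of a customer who arrives at $t$ and yields to the members of $G$ and to nobody else. Finally, let
$$\Gamma(F)=\sup_{0\ne G\le F}\frac{C(G)}{|G|},$$
where $G\le F$ means that $F-G$ is a nonnegative measure.

## 3. Main Result

The optimal discipline has the following form.

**Definition 1.** A *random ranking* first draws a labelling rule at random. Under that rule, each arriving customer receives an independent real label whose distribution depends only on his arrival time. The server always works on the customer present with the smallest label.

FCFS and LCFS are the cases in which the label of a customer arriving at $t$ is $t$ and $-t$, respectively. Every random ranking is work-conserving.

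**Theorem 1.**

1. *$\Gamma$ has a unique minimizer $F^*$ among probability distributions on $[0,\infty)$, and $c^*=\Gamma(F^*)$. Every equilibrium with cost $c^*$ has arrival distribution $F^*$.*
2. *There is a random ranking under which $F^*$ is an equilibrium with cost $c^*$.*
3. *The support of $F^*$ is an interval $[0,\tau]$, with $\tau\ge0$. There is an atom at $0$ and no other atom.*
4. *Every equilibrium under LCFS has cost strictly greater than $c^*$.*

Section 3.1 solves a relaxation of (P), and Section 3.2 implements its solution. Together they give parts 1–3. Part 4 is obtained in Section 4. Longer proofs are in the Appendix.

### 3.1 The Relaxed Problem

**Lemma 1.** *If $F$ is an equilibrium with cost $c$ under some discipline, then $c\ge\Gamma(F)$.*

*Proof.* Let $G\le F$. Independently of everything else, mark a customer who arrives at $t$ with probability $(dG/dF)(t)$. The marked customers form a $G$-sample, and their expected total cost is $c|G|\,\mathbb EN$.

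Using the same service clock, run a second, work-conserving system containing only the marked customers. By induction over events, it never holds more marked customers than the first. Hence $c|G|\ge C(G)$. ∎

We therefore consider the relaxed problem
$$\Gamma^*=\min_F\ \Gamma(F).\tag{P$'$}$$
Let $T:(0,1)\to[0,\infty)$ be the quantile function of $F$. The measures $G\le F$ are exactly the images $G_{T,\varphi}$ of $\varphi(x)\,dx$ under $T$, where $\varphi:(0,1)\to[0,1]$ is measurable.

The function $h$ in (1) is convex in the ordered arrival times, and the order of the customers' quantiles does not depend on $T$. So $C(G_{T,\varphi})$ is convex in $T$ for each $\varphi$. It follows that (P′) is a convex program over nondecreasing functions $T\ge0$.

**Theorem 2.** *Problem (P′) has a unique solution $F^*$. It has the shape described in Theorem 1(3), and*
$$C(F^*)=\Gamma^*,\qquad m(t\mid F^*)\ge\Gamma^*\quad\text{for all }t\ge0.\tag{2}$$

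The first condition in (2) says that the bound can be met without idling. The second says that the lowest priority is enough to punish a deviation. Both come from optimality. If some arrival time were cheap even for a customer who yields to all the costliest subgroups, the designer could move a little mass there and relieve those subgroups.

### 3.2 Implementation

**Theorem 3.** *Suppose $F$ has bounded support, $C(F)=\Gamma(F)=c$, and $m(t\mid F)\ge c$ for all $t\ge0$. Then $F$ is an equilibrium with cost $c$ under some random ranking.*

Given any welfare weights on arrival times, the designer can serve the heavily weighted customers first. Since $\Gamma(F)=c$, this brings the weighted average cost down to at most $c$. A minimax argument then produces one lottery over rankings that works for all weights at once, and so equalizes costs.

## 4. The Performance of LCFS and FCFS

**Lemma 2.** *An equilibrium under LCFS has no atom.*

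By Lemma 2 and Theorem 2, an LCFS equilibrium $F$ differs from $F^*$. Its cost is therefore at least $\Gamma(F)>\Gamma^*=c^*$. This proves Theorem 1(4). The next result bounds the loss and identifies a case in which FCFS is best.

**Theorem 4.** *For every population distribution, $c^*\ge1+\beta\kappa/(1+\beta)$. If $N$ is Poisson with mean $\Lambda$, then:*

1. *Both $c^*$ and the cost of every LCFS equilibrium are at most*
$$1+\frac{\beta\Lambda}{1+\beta}+\frac1\beta .$$
*In particular, LCFS loses at most $1/\beta$ per customer, for every $\Lambda$.*
2. *If $\Lambda\le\log(1/\alpha)$, then all customers arrive at $0$ under $F^*$, and FCFS with random tie-breaking is optimal.*

## 5. A Closed-Form Solution for Two Customers

Let $N=2$. Consider numbers $r>0$, $u\ge1$ and $\theta\ge0$ with $\theta(u-1)=0$ and
$$\beta\Big[u+2ur+r^2+\frac{u^2-1}{2}\Big]=1,\qquad u^2-2ur^2-\frac43r^3=2\theta\,(u+2ur+r^2).\tag{3}$$

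There is exactly one such triple. To see this, let $r_0\approx0.598$ be the positive root of $2r^2+\frac43r^3=1$, and let $\beta_0=(1+r_0)^{-2}\approx0.392$.

- If $\beta\ge\beta_0$, then $u=1$ and $r=\beta^{-1/2}-1\le r_0$. The second equation determines $\theta$.
- If $\beta<\beta_0$, then $\theta=0$ and $u=r^2+\sqrt{r^4+\frac43r^3}$, which increases in $r$ and equals $1$ at $r_0$. The first equation determines $r>r_0$.

Put $\tau=2r+u-1$. For $t\in[0,2r]$, write $s=2r-t$ and define
$$q(t)=\frac12-\frac1{(2u+s)^2}\int_s^{2r}(x+2\theta)(2u+x)\,dx .\tag{4}$$

**Theorem 5.** *If $N=2$, then $c^*=1+\beta(\tau+\theta)$. The distribution $F^*$ has an atom of mass $\beta(u+r)$ at $0$, and density*
$$f(t)=\begin{cases}\beta\big(u+r-\frac{1+t}2\big),&0<t<2r,\\[2pt] \beta(1+\tau-t),&2r<t<\tau.\end{cases}$$
*The following discipline is optimal. Ties are broken by a fair coin. A customer who arrives at $t>0$ and finds his rival in service*

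- *waits with probability $q(t)\in[0,\frac12]$, and otherwise preempts, if $t\le2r$;*
- *preempts if $2r<t\le\tau$;*
- *waits if $t>\tau$.*

The discipline starts as a fair lottery, since $q(0)=\frac12$. It then shields earlier arrivals with positive probability, which keeps the opening batch from unraveling. A phase of pure LCFS appears only when $\beta<\beta_0$, and only at the end.

For comparison, the LCFS equilibrium has density $\beta(1+\tau_L-t)$ on $[0,\tau_L]$, where $\tau_L=\sqrt{1+2/\beta}-1$, and cost $1+\beta\tau_L$. At $\beta=\frac12$ this cost is about $1.618$. FCFS has an equilibrium with cost $1.5$, in which both customers arrive at $0$. The optimum is about $1.484$.

## 6. Concluding Remarks

**Explicit rules.** For a general population, Theorem 1 determines the optimal cost and arrival distribution through a convex program. The implementing ranking comes from a minimax theorem. We have closed forms only in the cases of Theorem 4(2) and Theorem 5, and we do not know whether a rule as simple as that of Theorem 5 is always optimal.

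**Equilibrium selection.** We evaluate a discipline at its best symmetric equilibrium. The lower bound applies to all symmetric equilibria, but we do not claim that the optimal discipline has only one.

**Other service distributions.** Exponential service makes total cost independent of the order of service. Without it, the discipline also affects efficiency directly, and the stand-alone cost of a subgroup becomes a scheduling problem of its own. That case remains open.

# Appendix

## A. Properties of Stand-Alone Costs

Measures in this section have mass at most one and bounded support. We write $\delta_t$ for the unit mass at $t$ and put $L=\mathbb EK^2<\infty$.

**Lemma A.1.** *Let $G\le G'$ and $\Delta=G'-G$.*

*(a)* $\displaystyle C(G')-C(G)=\int_0^1\!\!\int m(t\mid G+s\Delta)\,\Delta(dt)\,ds$.

*(b)* $\displaystyle \kappa\int e^{-|t-s|}\Delta(ds)\le m(t\mid G')-m(t\mid G)\le L|\Delta|$.

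*(c)* $1+\beta t\le m(t\mid G)\le1+\beta t+\kappa|G|$.

*(d) $m(\cdot\mid G)$ is Lipschitz, uniformly in $G$. On a bounded time interval, $C(G)$ and $m(t\mid G)$ are jointly continuous in $(t,G)$ for the weak topology.*

*Proof.* For (a), differentiate the expected total cost of a $(G+s\Delta)$-sample of size $n$ with respect to $s$. The derivative is $n\int\mathbb E[h(a\cup\{t\})-h(a)]\,\Delta(dt)$, where $a$ is a sample of size $n-1$. Averaging over $n$ and dividing by $\mathbb EN$ gives (a).

A customer with the lowest priority leaves at the end of the busy period containing his arrival. With $j$ rivals, his expected stay lies between $1$ and $j+1$. This gives (c). It also shows that each added rival raises his cost by at most $K$. Given $K$, the expected number of rivals added in passing from $G$ to $G'$ is $K|\Delta|$, which gives the upper bound in (b).

For the lower bound, add a rival who arrives at $s$ with requirement $X$.

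- If $s\le t$, the workload at $t$ rises by at least $(X-(t-s))^+$, whose mean is $e^{-(t-s)}$. The departure is delayed by at least this much.
- If $s>t$, the customer's own requirement exceeds $s-t$ with probability $e^{-(s-t)}$. In that event his departure is delayed by at least $X$.

Summing over the added rivals proves (b).

By (1), $h$ is Lipschitz in each of $k$ arrival times with constant $k+1$. This and dominated convergence give (d). ∎

For a constant $c$, put $E(G)=C(G)-c|G|$. Parts (a) and (b) give
$$\frac\kappa2\iint e^{-|t-s|}\Delta(dt)\Delta(ds)\ \le\ E(G')-E(G)-\int\big(m(t\mid G)-c\big)\Delta(dt)\ \le\ L|\Delta|^2.\tag{A.1}$$
They also show that $E$ is supermodular:
$$E(G\vee H)+E(G\wedge H)\ge E(G)+E(H).$$
Indeed, $G\vee H-G=H-G\wedge H$, and $m$ is increasing in its second argument.

If $G\neq0$ has mean arrival time $\bar t(G)=\int t\,G(dt)/|G|$, then (a)–(c) give
$$1+\beta\bar t(G)<\frac{C(G)}{|G|}\le1+\beta\bar t(G)+\frac{\kappa|G|}2.\tag{A.2}$$
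In particular, $\Gamma(F)\ge1+\beta\sup\operatorname{supp}F$. So $F$ has bounded support whenever $\Gamma(F)$ is finite.

**Lemma A.2.**

*(a) If $G$ has no mass in $(t_1,t_2)$, then $m(\cdot\mid G)$ is convex on $[t_1,t_2]$, and strictly convex if $G\ne0$.*

*(b) For $0<\delta\le t$,*
$$m(t+\delta\mid G)+m(t-\delta\mid G)-2m(t\mid G)\le(2\kappa+1)\delta^2-\delta\sum_{k\ge1}\Pr\{K=k\}\,G(\{t\})^k .$$

*Proof.* Fix a list $a$ of $k$ times and let $\mu(t)=h(a\cup\{t\})-h(a)$. Let $p(t)$ be the probability that the system fed by $a$ is empty at $t$. Let $S(t)\le k+1$ be the expected number of customers served in a busy period started by one extra customer at $t$. Differentiating (1) gives
$$\mu'(t)=p(t)S(t)-\alpha\qquad(t\notin a).$$

Between points of $a$, the derivative $p'$ is the probability that exactly one customer is present. If $s$ is the next point of $a$, then $S(t)=1+e^{-(s-t)}(S(s-)-1)$; if there is none, $S(t)=1$. In both cases $S'=S-1$. Hence $0\le\mu''\le2k+1$ between points of $a$.

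Moreover, $\mu''>0$ there when $k\ge1$. Either some point of $a$ is earlier, so that $p'>0$, or else $p=1$ and $S>1$.

At a point of $a$, $p$ drops to zero, so $\mu'$ jumps down. The jump has size at least one when all of $a$ sits at that point. Averaging over $a$ proves both claims. ∎

## B. Proof of Theorem 2

Let $\Gamma^*$ denote the infimum in (P′). Throughout this section, $c=\Gamma^*$ and $E(G)=C(G)-c|G|$.

**Step 1: Existence.** We have $\Gamma(\delta_0)=1+\kappa/2$. By (A.2), we may take a minimizing sequence supported in $[0,\kappa/(2\beta)]$. By Helly's theorem, a subsequence of its quantile functions $T_n$ converges almost everywhere to some $T$. Then $C(G_{T_n,\varphi})\to C(G_{T,\varphi})$ for every $\varphi$, so $T$ is a minimizer.

Fix a minimizer $F$, with quantile function $T$ and $\tau=\max\operatorname{supp}F$. The set $\mathcal G=\{G:G\le F\}$ is weakly compact, and $E\le0$ on it.

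**Step 2: Every minimizer satisfies (2).** Call $G\in\mathcal G$ *tight* if $E(G)=0$. The zero measure is tight. Let $\bar G$ be a tight measure of largest mass. If $G$ is tight, supermodularity shows that $G\vee\bar G$ is tight, so $G\le\bar G$. We claim that
$$m(t\mid\bar G)\ge c\qquad\text{for all }t\ge0.\tag{B.1}$$

Suppose instead that $m(t\mid\bar G)\le c-2\eta$ for some $t$ and some $\eta>0$. The set
$$\mathcal G'=\{G\in\mathcal G:m(t\mid G)\ge c-\eta\}$$
is compact and contains no tight measure. Hence $E\le-\gamma$ on $\mathcal G'$ for some $\gamma>0$.

For small $\varepsilon>0$, let $H$ be the image under $T$ of Lebesgue measure on $(1-\varepsilon,1)$, and put $F^-=(1-\varepsilon)(F-H)$. We show that for some $\zeta>0$,
$$E(G)\le-\zeta|G|\qquad\text{for all }G\le F^-.\tag{B.2}$$

Applying (A.2) to $H$ gives $c>1+\beta T(1-\varepsilon)$. Since $F^-$ is supported in $[0,T(1-\varepsilon)]$, the upper bound in (A.2) proves (B.2) for all $G$ of sufficiently small mass. For the remaining $G$, write $G=(1-\varepsilon)G_1$ with $G_1\le F$. Lemma A.1(a)–(b) give
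$$\frac{C(G)}{|G|}\le\frac{C(G_1)}{|G_1|}-\frac{\kappa\varepsilon e^{-\tau}}2|G_1|\le c-\frac{\kappa\varepsilon e^{-\tau}}2|G_1| .$$
This proves (B.2).

Now let $\varepsilon'=1-(1-\varepsilon)^2$, so that $F'=F^-+\varepsilon'\delta_t$ is a probability measure. Every $G'\le F'$ has the form $G+x\delta_t$ with $G\le F^-$ and $0\le x\le\varepsilon'$. By (A.1),
$$E(G')\le E(G)+x\big(m(t\mid G)-c+L\varepsilon'\big).$$
For small $\varepsilon$, the right side is at most $-\gamma/2$ if $G\in\mathcal G'$, and at most $-\zeta|G|-\eta x/2$ otherwise. Hence $\Gamma(F')<c$, a contradiction. This proves (B.1).

It follows that $m(t\mid F)\ge m(t\mid\bar G)\ge c$. By (A.1) and (B.1), also $E(F)\ge E(\bar G)=0$. Thus $C(F)=c$.

**Step 3: Uniqueness.** Let $T_0$ and $T_1$ be minimizers. Their average is a minimizer by convexity. By Step 2, the cost $C$ of the whole population equals $c$ at all three functions.

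Each term of (1) is convex. The term with $i=2$ equals $1+a_2+e^{-(a_2-a_1)}$, which is strictly convex in $a_2-a_1$. On the event $N\ge2$, the two smallest quantiles have a positive joint density on $\{0<x<x'<1\}$. Therefore
$$T_0(x')-T_0(x)=T_1(x')-T_1(x)$$
for almost all such pairs, so $T_1-T_0$ is constant. Translating by a constant changes $C$ by $\beta$ times that constant. Hence $T_0=T_1$ almost everywhere.

**Step 4: There is an atom at zero.** Suppose not. Then $\tau>0$, and $\eta=F([0,\delta])\to0$ as $\delta\to0$. For $G\le F$, let $G_\delta$ be the image of $G$ under $t\mapsto(t-\delta)^+$, and let $\eta_G=G([0,\delta])\le\eta$. Every measure below $F_\delta$ has the form $G_\delta$.

Consider a $G$-sample with $M$ members, of whom $M_0$ arrive in $[0,\delta]$. Subtracting $\delta$ from all arrival times lowers the expression (1) by $\beta\delta M$. Raising the negative times back to zero increases it by at most $\delta MM_0$. Since $\mathbb E[MM_0]=\eta_G(1+\kappa|G|)\,\mathbb EN$, we obtain
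$$C(G_\delta)\le C(G)-\beta\delta|G|+\delta\eta_G(1+\kappa|G|).$$

If $\eta_G\le\beta|G|/2$, this gives
$$\frac{C(G_\delta)}{|G|}\le c-\delta\Big(\frac\beta2-\kappa\eta\Big).$$
Otherwise $|G|<2\eta/\beta$ and $\bar t(G_\delta)\le(1-\beta/2)\tau$. Using (A.2) and $c\ge1+\beta\tau$, we get
$$\frac{C(G_\delta)}{|G|}\le c-\frac{\beta^2\tau}2+\frac{\kappa\eta}\beta .$$
Thus $\Gamma(F_\delta)<c$ for small $\delta$, a contradiction.

In each of the last two steps we construct a distribution $F'\ne F$ with $E(G')\le0$ for all $G'\le F'$. This contradicts uniqueness.

**Step 5: There are no gaps.** Suppose $t_1<t_2$ lie in the support and $F((t_1,t_2))=0$. Let $t=(t_1+t_2)/2$. We have $m(t\mid0)=1+\beta t<c$. By Lemma A.2(a) and compactness, there is $\eta>0$ such that every $G\in\mathcal G$ satisfies
$$m(t\mid G)\le c-\eta\qquad\text{or}\qquad m(t\mid G)\le\tfrac12\big[m(t_1\mid G)+m(t_2\mid G)\big]-\eta .$$

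Choose $H\le F$ consisting of mass $\varepsilon$ near $t_1$ and mass $\varepsilon$ near $t_2$. Take the neighborhoods small enough that $m(\cdot\mid G)$ varies by at most $\eta/2$ on each of them, for all $G$. Take $2L\varepsilon\le\eta/2$, and let $F'=F-H+2\varepsilon\delta_t$.

Write $G'\le F'$ as $G+x\delta_t$, with $G\le F-H$ and $0\le x\le2\varepsilon$. Under the first alternative, (A.1) gives $E(G')\le E(G)\le0$. Under the second, the two sides of (A.1) give
$$E(G')\le E\Big(G+\frac{x}{2\varepsilon}H\Big)\le0 .$$

**Step 6: There are no other atoms.** Suppose $F(\{t\})=b>0$ for some $t>0$. By Lemmas A.1(d) and A.2(b), we can fix $\delta\in(0,t)$ and $\eta>0$ such that, for all $G\in\mathcal G$,
$$|m(t\pm\delta\mid G)-m(t\mid G)|\le\kappa b/8,$$
and, whenever $G(\{t\})\ge b/2$,
$$m(t+\delta\mid G)+m(t-\delta\mid G)\le2m(t\mid G)-2\eta .$$
Take $0<\varepsilon\le b/12$ with $2L\varepsilon\le\min\{\eta,\kappa b/8\}$, and let
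$$F'=F-2\varepsilon\delta_t+\varepsilon\delta_{t-\delta}+\varepsilon\delta_{t+\delta}.$$

Write $G'\le F'$ as $G+x\delta_{t-\delta}+y\delta_{t+\delta}$, with $G\le F-2\varepsilon\delta_t$ and $x,y\in[0,\varepsilon]$. By Lemma A.1(a)–(b), $E(G')$ is convex in $G(\{t\})$. We may therefore assume that this mass is $0$ or $b'=b-2\varepsilon$. Put $Y=m(t\mid G)-c$. By (A.1),
$$\begin{aligned}E(G')&\le E(G)+x\big(m(t-\delta\mid G)-c\big)+y\big(m(t+\delta\mid G)-c\big)+L(x+y)^2\\&\le E(G)+(x+y)(Y+\kappa b/4).\end{aligned}\tag{B.3}$$

*Case 1: $G(\{t\})=0$.* We have $E(G)\le0$. By (A.1), we also have
$$E(G)+b(Y+\kappa b/2)\le E(G+b\delta_t)\le0 .$$
Since $x+y\le b$, the last line of (B.3) is nonpositive.

*Case 2: $G(\{t\})=b'$ and $Y\le\kappa b/8$.* By Lemma A.1(a)–(b),
$$E(G)\le E(G-b'\delta_t)+b'(Y-\kappa b'/2)\le-\kappa b^2/16 .$$
Hence $E(G')\le-\kappa b^2/16+3\varepsilon\kappa b/4\le0$.

*Case 3: $G(\{t\})=b'$ and $Y>\kappa b/8$.* Then $m(t\pm\delta\mid G)>c$, so the first bound in (B.3) is largest at $x=y=\varepsilon$. Therefore
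$$E(G')\le E(G)+2\varepsilon Y-2\varepsilon\eta+4L\varepsilon^2\le E(G)+2\varepsilon Y\le E(G+2\varepsilon\delta_t)\le0 .$$

This completes the proof. ∎

## C. Proof of Theorem 3

Let $\tau=\max\operatorname{supp}F$. Let $\Pi$ be the set of probability measures on $[0,\tau]\times[0,1]$ with first marginal $F$ and uniform second marginal. It is weakly compact and metrizable.

Each $\pi\in\Pi$ defines a labelling rule: a customer arriving at $t$ draws his label from $\pi(dv\mid t)$. With label $v$, his cost is $m(t\mid\pi_v)$, where $\pi_v=\pi(\,\cdot\times[0,v))$. Because labels are uniform, ties have probability zero and $\pi_v$ is weakly continuous in $(v,\pi)$.

Let $Q$ be a probability measure on $\Pi$. Disintegrate $Q(d\pi)\,\pi(dt,dv)$ with respect to $(\pi,t)$, whose law is $Q\otimes F$. This gives a measurable choice of the conditional label distributions, and hence a random ranking. Let $\psi_Q(t)$ be the cost of arriving at $t\in[0,\tau]$ under it. For continuous $w\ge0$, put
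$$J(Q,w)=\int w\,(\psi_Q-c)\,dF=\int_\Pi\int w(t)\big(m(t\mid\pi_v)-c\big)\,\pi(dt,dv)\,Q(d\pi).$$
By Lemma A.1(d), $J$ is continuous and affine in each argument.

Fix $w$. Give a customer arriving at $t$ the label
$$F\{w>w(t)\}+\xi\,F\{w=w(t)\},$$
where $\xi$ is uniform on $[0,1]$. This defines some $\pi\in\Pi$. Under it, for each $y\ge 0$, the subgroup $G_y=F|_{\{w>y\}}$ has priority over everyone else, so its cost is $C(G_y)$. Consequently
$$J(\delta_\pi,w)=\int_0^\infty\big(C(G_y)-c|G_y|\big)\,dy\le0 .$$

We now use the minimax theorem of Sion (1958). If $\mathcal X$ is compact and convex, $\mathcal Y$ is convex, and $J$ is continuous and affine in each argument, then
$$\min_{\mathcal X}\sup_{\mathcal Y}J=\sup_{\mathcal Y}\min_{\mathcal X}J .$$
It yields one $Q$ with $J(Q,w)\le0$ for all continuous $w\ge0$. Thus $\psi_Q\le c$ holds $F$-almost everywhere. Work conservation gives $\int\psi_Q\,dF=C(F)=c$, so $\psi_Q=c$ holds $F$-almost everywhere.

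Finally, give the label $2$ to anyone who arrives after $\tau$ or at a time with $\psi_Q(t)\ne c$. These times form an $F$-null set, so the costs at all other times are unchanged. At these times the cost is now $m(t\mid F)\ge c$. Hence $F$ is an equilibrium with cost $c$. ∎

## D. Proofs from Section 4

### D.1 Proof of Lemma 2

Suppose an LCFS equilibrium $F$ has an atom of mass $b$ at $t$. Let $G=F|_{(t,\infty)}$. Both $G$ and $G+b\delta_t$ have priority over all other customers. By (A.1), the cost at $t$ is therefore
$$\frac{C(G+b\delta_t)-C(G)}{b}\ge m(t\mid G)+\frac{\kappa b}2 .$$
Arriving at $t+\varepsilon$ costs at most $m(t+\varepsilon\mid G)$, which tends to $m(t\mid G)$ as $\varepsilon\downarrow 0$. This is a profitable deviation for small $\varepsilon$. ∎

### D.2 Proof of Theorem 4

**The lower bound.** Let $T$ be the quantile function of $F^*$, and put $z=c^*-1$. Define $\sigma(x)=T(1-x)$ and $\Sigma(x)=\int_0^x\sigma$.

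Consider the subgroup in the top $x$ quantiles, and let $M$ be its size. Its members arrive no earlier than $\sigma(x)$. Given $M$, the expected sum of their departure times is thus at least $M\sigma(x)+M(M+1)/2$. We have $\mathbb EM=x\,\mathbb EN$ and $\mathbb EM(M-1)=\kappa x^2\,\mathbb EN$. Since $\Gamma(F^*)=c^*$,
$$x\sigma(x)-\alpha\Sigma(x)+\frac{\kappa x^2}{2}\le zx .\tag{D.1}$$

Divide by $x^{1+\alpha}$. The first two terms become the derivative of $x^{-\alpha}\Sigma(x)$, a function that vanishes at $0$. Integrating over $(0,1)$ gives
$$\Sigma(1)\le\frac z\beta-\frac{\kappa}{2(1+\beta)} .$$
Letting $x\uparrow1$ in (D.1) and using $\sigma\ge0$ gives $\kappa/2-\alpha\Sigma(1)\le z$. The two inequalities together give $z\ge\beta\kappa/(1+\beta)$.

**Part 1.** Let $\rho=1+\beta$ and $\tau_0=\Lambda/\rho$. Let $b(y)$ be the mean length of a busy period started by one customer, when others arrive at Poisson rate $\rho$ for $y$ units of time and then stop coming.

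Let $B$ be the corresponding length when arrivals never stop. The standard formulas for the simple random walk give
$$\Pr\{B=\infty\}=\frac\beta\rho,\qquad\mathbb E[B;B<\infty]=\frac1{\rho\beta}.$$
The mean length of a busy period equals the mean number of customers served in it. Hence
$$b(y)=1+\rho\,\mathbb E\min\{B,y\}\le1+\beta y+\frac1\beta .\tag{D.2}$$

Let $U$ be uniform on $[0,\tau_0]$. Serving any $G\le U$ by LCFS shows that
$$\frac{C(G)}{|G|}\le\sup_{t\le\tau_0}\big[\beta t+b(\tau_0-t)\big]\le1+\beta\tau_0+\frac1\beta .$$
This proves the bound on $c^*$.

Now let $F$ be an LCFS equilibrium with cost $c$. By Lemma 2, $F$ has no atoms. The cost of arriving at $t$ is $\beta t$ plus the mean length of the busy period started at $t$. It is continuous, so it equals $c$ on the whole support.

That busy period becomes longer when subsequent arrivals are moved closer to its start. In particular, the support contains $0$. Otherwise arriving at $0$ would be strictly better than arriving at the first point of the support.

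Write $F(t)$ for the distribution function. Let $t_0$ minimize $t-\tau_0F(t)$ over the support, and put $y=\tau_0(1-F(t_0))$. Comparison with $t=0$ gives $t_0\le\tau_0-y$. On the support beyond $t_0$, the map
$$s\mapsto t_0+\tau_0\big(F(s)-F(t_0)\big)$$
moves arrivals earlier. It turns them into a Poisson process of rate $\rho$ on $(t_0,t_0+y)$. By (D.2),
$$c\le\beta(\tau_0-y)+b(y)\le1+\beta\tau_0+\frac1\beta .$$

**Part 2.** Keeping only $j=1$ in each maximum in (1) gives
$$h(a)-h(0,\dots,0)\ge ka_1-\alpha\sum_i a_i .$$
For every $F$ with bounded support, it follows that
$$C(F)-C(\delta_0)\ge\int_0^\infty(1-F(t))\big(e^{-\Lambda F(t)}-\alpha\big)\,dt .$$
The right side is nonnegative when $\Lambda\le\log(1/\alpha)$. Thus
$$\Gamma(F)\ge C(F)\ge C(\delta_0)=1+\Lambda/2=\Gamma(\delta_0),$$
so $F^*=\delta_0$.

Under FCFS, arriving at $0$ costs $C(\delta_0)=c^*$. Arriving at $t>0$ costs $m(t\mid\delta_0)$, which is at least $c^*$ by (2). ∎

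## E. Proof of Theorem 5

Let $F$ be the stated distribution and let $c=1+\beta(\tau+\theta)$. The first equation in (3) says that $F$ has mass one. For $t>0$, define
$$A(t)=\int_{(t,\infty)}e^{t-x}F(dx),\qquad D(t)=\int_{[0,t)}e^{x-t}F(dx).$$
Here $A(t)$ is the probability that the rival arrives during one's own service, and $D(t)$ is the probability of finding him in service.

The equations $A'=A-f$ and $D'=f-D$ have boundary values $A(\tau)=0$ and $D(0+)=\beta(u+r)$. With $s=2r-t$, they give
$$A=\beta\Big(u-1+\frac s2\Big),\qquad D=\beta\Big(u+\frac s2\Big),\qquad f=D-\frac\beta2\qquad\text{on }(0,2r),$$
and $A=\beta(\tau-t)$ on $[2r,\tau]$.

**Step 1: $F$ is an equilibrium with cost $c$.** Regard $q$ as a function of $s$. By (4) and the second equation in (3),
$$(2u+s)\frac{dq}{ds}+2q=1+s+2\theta,\qquad q\big|_{s=0}=\frac\theta u .\tag{E.1}$$
Thus $(2u+s)^2q$ is nonnegative and increasing in $s$. Formula (4) gives $q\le\frac12$. So $q$ is a valid probability.

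For $t\in(0,2r]$, the cost of arriving at $t$ is
$$1+\beta t+qD+A-R,\qquad\text{where}\quad R(t)=\int_t^{2r}e^{t-x}q(x)f(x)\,dx .$$
Since $\beta t+A=\beta\tau-\beta s/2$, this cost equals $c+Z$, where
$$Z=qD-R-\beta\Big(\frac s2+\theta\Big).$$
We have $dR/ds=qf-R$. Together with (E.1), this gives $dZ/ds=-Z$ and $Z|_{s=0}=0$. Hence $Z\equiv0$. The cost at $t=0$ is the limit of the same expression, because $q(0)=\frac12$ matches the fair coin.

If $2r<t\le\tau$, then $u>1$ and $\theta=0$. The cost is $1+\beta t+A(t)=c$.

If $t>\tau$, the cost is $1+\beta t+D(t)$. This exceeds $c$ when $\theta=0$. When $\theta>0$, we have $u=1$, $\theta\le\frac12$ and $D(t)=\beta e^{\tau-t}$. The cost is then at least $1+\beta(\tau+1)>c$.

**Step 2: No equilibrium has lower cost.** For $N=2$,
$$C(G)=\int(1+\beta t)\,G(dt)+\frac12\iint e^{-|t-t'|}\,G(dt)\,G(dt').$$
Let $w(t)=1$ on $[0,2r]$ and $w(t)=u/(1+\tau-t)$ on $(2r,\tau]$. Let $T$ be the quantile function of $F$, and put $W=w\circ T$, a bounded nondecreasing function. For any bounded quantile function $\tilde T$, with distribution $\tilde F$, define
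$$\Phi(\tilde T)=\int_0^1W(x)\big(1+\beta\tilde T(x)\big)\,dx+\iint_{x<x'}W(x)\,e^{\tilde T(x)-\tilde T(x')}\,dx\,dx' .$$
Then
$$\Phi(\tilde T)=\int_0^\infty C\big(G_{\tilde T,\,\mathbf 1\{W>y\}}\big)\,dy\le\Gamma(\tilde F)\int_0^1W .\tag{E.2}$$

At $\tilde T=T$, each nonempty subgroup in (E.2) is either the whole population or those arriving after some $t\ge2r$. Under the stated discipline, such a subgroup has priority over everyone else, and its members have cost $c$. Hence $\Phi(T)=c\int_0^1W$.

The functional $\Phi$ is convex. Its gradient at $T$ is
$$g(x)=W(x)\Big[\beta+\int_x^1e^{T(x)-T(x')}\,dx'\Big]-\int_0^xW(x')\,e^{T(x')-T(x)}\,dx' .$$
There are three cases.

- If $T(x)\in(0,2r)$, then $g=\beta+A-D=0$.
- If $T(x)\in(2r,\tau)$, the first term is $wf=\beta u$. The second term, as a function $D_w$ of time, solves $D_w'=wf-D_w$ with $D_w(2r)=\beta u$. So it also equals $\beta u$, and $g=0$.
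- If $x<b=\beta(u+r)$, then $T(x)=0$. Since $\beta+A(0+)=b$, we get $g(x)=2(b-x)\ge0$.

Therefore $\int g\,(\tilde T-T)\ge0$ for every $\tilde T\ge0$, and convexity gives $\Phi(\tilde T)\ge\Phi(T)$. By (E.2), $\Gamma(\tilde F)\ge c$ for every $\tilde F$ with bounded support, and $\Gamma$ is infinite otherwise.

Lemma 1 and Step 1 now give $c^*=c$. Theorem 1(1) gives $F^*=F$. ∎
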